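\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title[Decay of Entropy Solutions]
{Large Time Behaviour of Entropy Solutions\\ to Multi-D Partially Dissipative\\ Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behaviour of bounded entropy solutions to the multi-D system of balance laws
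$$U_t+\sum_{j=1}^d\partial_jF_j(U)=Q(U),$$
with a strictly convex entropy and a partially dissipative source. The solutions may contain shocks and have arbitrarily large energy. There are three steps.
\begin{itemize}
\item[(i)] We formulate a structure condition on the range of the solution. For a small range it is equivalent to the Shizuta--Kawashima condition.
\item[(ii)] By a quantitative form of Compensated Compactness we show that every entropy solution is, for large times, a smooth function plus a remainder which decays exponentially in $L^2$.
\item[(iii)] For $d\ge2$ we prove convergence to equilibrium for all $L^2$ data, and for $L^1$ data we obtain the optimal rates and the leading term. For $d=1$ we obtain the optimal rates for small $L^1$ data, without a zero mass condition.
\end{itemize}
We verify the structure condition at large amplitude for moment closures of kinetic equations. We also show that the Shizuta--Kawashima condition alone, even if it holds at every equilibrium, does not make entropy solutions decay.
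\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behaviour as $t\to\infty$ of weak solutions to the quasilinear system
\begin{equation}\label{sys}
U_t+\sum_{j=1}^d\partial_jF_j(U)=Q(U),\qquad U(\cdot,0)=U_0,
\end{equation}
where $x\in\R^d$, $t\ge0$, $U=(u,v)\in\R^k\times\R^{N-k}$ and $Q=(0,q)$. The system has a strictly convex entropy, which the source dissipates. We ask whether an entropy solution, which is a finite energy perturbation of a constant equilibrium $\bar U$, returns to $\bar U$, and how fast. Typical examples are the moment closures of kinetic equations \cite{Lev}. There the entropy production measures only the distance from the local Maxwellians, and one has to show that transport forces the Maxwellian to become constant.

For small smooth solutions the problem is well understood. Under the coupling condition of Shizuta and Kawashima \cite{SK}, global existence was proved by Hanouzet and Natalini \cite{HN} in 1-D and by Yong \cite{Yong} in multi-D. The decay rates and the asymptotic profiles were found by Bianchini, Hanouzet and Natalini \cite{BHN}, see also Kawashima and Yong \cite{KY}. Xu and Kawashima \cite{XK} and Crin-Barat and Danchin \cite{CD} reached critical Besov regularity, and Shou, Xu and Zhang \cite{SXZ} recently characterized the data which give a prescribed rate. All these solutions are at least Lipschitz continuous, and the proofs do not apply once a shock has formed.

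Much less is known for weak solutions. The closest result is due to Ruggeri and Serre \cite{RS}, who proved asymptotic $L^2$ stability in 1-D for disturbances of zero mass. Their Lyapunov functional contains the primitive of $u$, which accounts for both restrictions. Dafermos \cite{Daf15} studied small $BV$ solutions in 1-D under additional hypotheses. Other results concern particular models, above all gas dynamics with friction, see for instance Huang and Pan \cite{HP} and Eiter and Schindler \cite{ES}. To our knowledge, the decay of entropy solutions to the general system \eqref{sys} has remained open for $d\ge2$, even for solutions which stay uniformly close to $\bar U$.

We solve this problem with an idea that Donatelli and Marcati \cite{DM} used for the parabolic limit of semilinear systems. The energy estimate controls the non-conserved variables. Their equations can then be read as additional differential constraints on the conserved variables, and Compensated Compactness \cite{Tar} shows that the latter cannot oscillate. We turn this argument into an inequality, which holds for nonlinear fluxes and on an infinite time interval:
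\begin{equation}\label{key0}
\int_s^\infty\!\!\int_{\R^d}\min(1,|\xi|^2)\,|\widehat{U-\bar U}|^2\,d\xi\,dt\le C\|U(s)-\bar U\|_{L^2}^2 .
\end{equation}
No derivative of $U$ is involved. From \eqref{key0} we deduce that $U$ is exponentially close in $L^2$ to a smooth function for large $t$. For $d\ge2$ and $U_0-\bar U\in L^1$ of any size we then get, for $2\le p<\infty$,
$$\|U(t)-\bar U\|_{L^p}=O\big(t^{-\frac d2(1-\frac1p)}\big),\qquad
\|Q(U(t))\|_{L^p}=O\big(t^{-\frac d2(1-\frac1p)-\frac12}\big).$$
These are the rates of the smooth theory.

Under the hypotheses of \cite{HN}, \cite{Yong}, \cite{BHN}, the results hold for every entropy solution with values in a fixed neighbourhood of $\bar U$. More generally they hold for solutions with values in any compact set $K$ which satisfies the conditions (D) and (S) below. We do not construct the solutions, and their confinement to $K$ is a hypothesis. Our counterexamples show that a restriction on the range cannot be avoided.

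The paper is organized as follows. Section 2 fixes the notation and recalls some known tools. In Section 3 we state the dissipativity and structure conditions and compare them with the Shizuta--Kawashima condition. Section 4 contains the proof of \eqref{key0} and the main results, Theorems \ref{treg}, \ref{tdec} and \ref{tsharp}. Section 5 deals with the rates in 1-D, where we need small data. In Section 6 we verify (S) at large amplitude for some models and give the counterexamples.

\section{Preliminary notions}

We use the following notation.
\begin{itemize}
\item[\bf(a)] $\|\cdot\|_p$ is the norm of $L^p(\R^d)$ and $\|\cdot\|=\|\cdot\|_2$. The Hermitian product of $\mathbb C^N$ is $(\cdot,\cdot)$, and $\Pi(u,v)=(0,v)$.
\item[\bf(b)] The Fourier transform is unitary, $\|\nabla^jf\|=\||\xi|^j\hat f\|$, and $\varrho(\xi)=\min(1,|\xi|^2)$. The projection on the frequencies $|\xi|\le1$ is denoted by $J$. It is bounded from $L^1$ and from $L^2$ into every $H^m$.
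\item[\bf(c)] $\mathcal M$ is the space of real $N\times(d+1)$ matrices $Z=(Z_0,\dots,Z_d)$. We set $\Div Z=\partial_tZ_0+\sum_j\partial_jZ_j$, $\zeta=(\tau,\xi)$, and
$$\Lambda=\{X\in\mathcal M:\ X\zeta=0\text{ for some }\zeta\in\R^{d+1}\setminus\{0\}\}.$$
This is a closed cone.
\item[\bf(d)] For a smooth map $G$ we write $G(U|V)=G(U)-G(V)-G'(V)(U-V)$.
\item[\bf(e)] The positive constants $c,C$ depend only on the system, on the set $K$ introduced below and on the order of any Sobolev norm involved. The constants in $O(\cdot)$, as $t\to\infty$, may depend on the solution.
\end{itemize}

We recall three classical results.

\begin{theorem}[\cite{SK}, Theorem 1.1]\label{tsk}
Let $A_1,\dots,A_d$ be real symmetric matrices and $A(\xi)=\sum\xi_jA_j$. Assume
\begin{itemize}
\item[\bf(SK)] for $\xi\ne0$, no eigenvector of $A(\xi)$ belongs to $\ker\Pi$.
\end{itemize}
Then there is a real skew-symmetric matrix $R(\xi)$, smooth and homogeneous of degree $0$ for $\xi\ne0$, such that
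$\operatorname{Re}(R(\xi)A(\xi)z,z)\ge|\xi|(c|z|^2-|\Pi z|^2)$ for all $z\in\mathbb C^N$.
\end{theorem}

Hence, if $z'=-iA(\xi)z+f$, the real quantity $\Theta(z)=-(iR(\xi)z,z)$ satisfies
\begin{equation}\label{theta}
|\xi|\frac{d}{dt}\Theta(z)+c|\xi|^2|z|^2\le C|\xi|^2|\Pi z|^2+C|f|^2 .
\end{equation}

\begin{proposition}[Moser inequalities, \cite{Maj}, Chapter 2]\label{moser}
Let $G$ be smooth near a closed ball centred at $0$, let $V\in\bigcap_mH^m$ take values in this ball, and let $|\alpha|=j\ge1$. Then
$$\|[\partial^\alpha,G(V)]\partial_iV\|\le C\|\nabla V\|_\infty\|\nabla^jV\|.$$
If $G(0)=0$ and $G'(0)=0$, then also $\|\nabla^jG(V)\|\le C\|V\|_\infty\|\nabla^jV\|$.
\end{proposition}

\begin{theorem}[\cite{Kato}; \cite{Maj}, Chapter 2]\label{kato}
Let \eqref{sys} be smooth and symmetrizable on an open set $\mathcal O\ni0$, with $Q(0)=0$. Let $g\in C([T_0,\infty);H^m)$ and $V_0\in H^m$ for all $m$, and let $V_0$ take values in a compact subset of $\mathcal O$. Then
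$$V_t+\sum_j\partial_jF_j(V)=Q(V)-JV+g,\qquad V(T_0)=V_0,$$
has a local solution, which is $C^1$ in time with values in every $H^m$. It can be continued as long as it stays in a compact subset of $\mathcal O$ and is bounded in $H^l$ for one $l>d/2+1$.
\end{theorem}

The linear term $JV$ is bounded on every $H^m$ and does not affect the usual proof.

\section{Multidimensional framework}

\subsection{Decoupled system}
Let $\mathcal O\subset\R^N$ be open and convex. We assume the following.
\begin{itemize}
\item[\bf(A.1)] $F_j,Q\in C^\infty(\mathcal O;\R^N)$, $Q=(0,q)$ with $q\in\R^{N-k}$, and $Q(\bar U)=0$.
\item[\bf(A.2)] There are $\eta,\psi_j\in C^\infty(\mathcal O)$ with $\eta''>0$ and $\psi_j'=\eta'F_j'$.
\end{itemize}
We fix a compact neighbourhood $K\subset\mathcal O$ of $\bar U$. It need not be small or convex.

We translate $U$, subtract constants from $F_j$ and subtract an affine function from $\eta$. Then we choose coordinates which are orthonormal for $\eta''(\bar U)$ and preserve the subspace $\{u=0\}$. In this way
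\begin{equation}\label{norm}
\bar U=0,\quad F_j(0)=0,\quad \eta(0)=0,\quad\eta'(0)=0,\quad\eta''(0)=I .
\end{equation}
The conditions (D) and (S) below are invariant under these linear changes of coordinates. The matrices $\eta''F_j'$ are symmetric, hence so are $A_j=F_j'(0)$. On the convex hull of $K$, $\eta(U|V)$ is comparable to $|U-V|^2$. With $B=-Q'(0)$ the system reads
\begin{equation}\label{semi}
U_t+\sum_jA_j\partial_jU+BU=G_0(U)-\sum_j\partial_jG_j(U),
\end{equation}
where $G_0=\Pi G_0$ and $G_1,\dots,G_d$ vanish at $0$ together with their first derivatives. We set $\omega(U)=\eta_v(U)$, so that $\eta'\cdot Q=\omega\cdot q$ and $|\omega(U)-v|\le C|U|^2$.

\begin{definition}
An \emph{entropy solution with values in $K$} is a weakly continuous map $U:[0,\infty)\to L^2(\R^d)$ which belongs to $K$ for a.e.\ $(x,t)$, solves \eqref{sys} in the sense of distributions, and satisfies
\begin{equation}\label{ent}
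\int\eta(U(t))\,dx\le\int\eta(U(s))\,dx+\int_s^t\!\!\int\omega(U)\cdot q(U)\,dx\,dr
\end{equation}
for all $t\ge s$ and all $s$ in a set $\T\ni0$ of full measure in $[0,\infty)$.
\end{definition}

By weak continuity, $U(t)$ takes values in the convex hull of $K$ for every $t$.

\subsection{Dissipativity condition}
Our assumption on the source is the following.
\begin{itemize}
\item[\bf(D)] There is $\lambda>0$ such that $\omega\cdot q\le-\lambda|\omega|^2$ and $|q|\le\lambda^{-1}|\omega|$ on $K$.
\end{itemize}
It holds when $-q$ is a positive definite matrix times $\omega$, which is the strict entropy dissipation of \cite{HN}, \cite{BHN}. By (D) the equilibria in $K$ are the zeros of $\omega$. Near $0$ they form a graph $v=e(u)$ with $e(0)=0$ and $e'(0)=0$, and $|v-e(u)|\le C|\omega(U)|$. Linearizing (D) gives $B=\diag(0,B_0)$ with $B_0v\cdot v\ge\lambda|v|^2$. From \eqref{ent} we get the energy estimate
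\begin{equation}\label{energy}
\|U(t)\|^2+\int_s^t\|\omega(U)\|^2dr\le C\|U(s)\|^2,\qquad s\in\T,\ t\ge s .
\end{equation}

\begin{remark}
Only the total entropy enters \eqref{ent}. Under (D), every weak solution with values in $K$ and $U_0\in L^2$ which satisfies the usual local entropy inequality, including the initial time, is covered. Indeed $|\psi_j-\psi_j(0)|\le C\eta$ on $K$, so the local inequality can be integrated over truncated cones, see \cite{Daf}, Chapters IV and V.
\end{remark}

\subsection{Structural conditions}
Let
$$\F(U)=(U,F_1(U),\dots,F_d(U))\in\mathcal M,\qquad\Sigma=\{\F(U):\ U\in K,\ Q(U)=0\}.$$
The system is $\Div\F(U)=Q(U)$. A solution on which the source does no work is thus a divergence free field with values in $\Sigma$. Our structure condition excludes such fields in a quantitative way.
\begin{itemize}
\item[\bf(S)] There is $C$ such that every $Z\in L^2(\R^{d+1};\mathcal M)$ with $\Div Z=0$ satisfies
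$$\int_{\R^{d+1}}|Z|^2\le C\int_{\R^{d+1}}\dist(Z,\Sigma)^2 .$$
\end{itemize}
This has the form of the rigidity estimates of elasticity \cite{FJM}. It involves only the values of the fluxes at equilibrium. The next criterion is the Plancherel argument behind Tartar's theorem on quadratic forms \cite{Tar}.

\begin{proposition}\label{quad}
Let $T\supset\Sigma$ be a linear subspace of $\mathcal M$ and let $\QQ$ be a quadratic form on $T$. If $\QQ\le0$ on $T\cap\Lambda$ and $\QQ(X)\ge a|X|^2$ on $\Sigma$, with $a>0$, then (S) holds.
\end{proposition}

\begin{proof}
Extend $\QQ$ to $\mathcal M$ by orthogonal projection on $T$. By homogeneity and compactness,
$$\QQ(X)\le\tfrac a4|X|^2+C\dist(X,T)^2\qquad\text{for }X\in\Lambda .$$
If $\Div Z=0$, the real and imaginary parts of $\hat Z(\zeta)$ belong to $\Lambda$. All three terms above are quadratic forms, so Plancherel's theorem gives $\int\QQ(Z)\le\frac a4\int|Z|^2+C\int\dist(Z,T)^2$. On the other hand, comparing $X$ with a nearest point of $\Sigma$, we have $\QQ(X)\ge\frac a2|X|^2-C\dist(X,\Sigma)^2$ on $\mathcal M$. Since $\dist(X,T)\le\dist(X,\Sigma)$, (S) follows.
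\end{proof}

\begin{proposition}\label{local}
Assume (A.1), (A.2), (D). Then (S) implies (SK). Conversely, if (SK) holds, then (S) holds when $K$ is replaced by a sufficiently small closed ball centred at $0$.
\end{proposition}

\begin{proof}
Let $T_*=\{(z,A_1z,\dots,A_dz):\Pi z=0\}$, the tangent space to $\Sigma$ at $0$. Condition (SK) says that $T_*\cap\Lambda=\{0\}$.

If this holds, $\QQ(X)=|X|^2-C\dist(X,T_*)^2$ is nonpositive on $\Lambda$ for large $C$. On $\Sigma$ we have $\dist(X,T_*)\le C|X|^2$. Hence $\QQ(X)\ge\frac12|X|^2$ on $\Sigma$ if $K$ is small, and Proposition \ref{quad} applies with $T=\mathcal M$.

Now assume (S), apply it to $\varepsilon Z$ and let $\varepsilon\downarrow0$. The function $\varepsilon^{-1}\dist(\varepsilon Z,\Sigma)$ is at most $|Z|$, and its upper limit is at most $\dist(Z,T_*)$. Therefore $\int|Z|^2\le C\int\dist(Z,T_*)^2$ whenever $\Div Z=0$. Let $X\in T_*$ and $X\zeta_0=0$ with $\zeta_0\ne0$. Choose
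$$\hat Z(\zeta)=\varphi(\zeta)\big(X-|\zeta|^{-2}X\zeta\otimes\zeta\big),$$
where $\varphi$ is the characteristic function of the two balls of radius $r$ centred at $\pm\zeta_0$. This $Z$ is real and divergence free. Using Plancherel's theorem and letting $r\downarrow0$, we find $X=0$.
\end{proof}

From now on, until the end of Section 5, we assume (A.1), (A.2), (D) and (S), and $U$ denotes an entropy solution with values in $K$. In particular (SK) holds.

\subsection{Formal analysis of the large time limit}
If $U$ decays, the right hand side of \eqref{semi} should become negligible. We therefore compare $U$ with the function $U^{\lin}$ defined by
$$\hat U^{\lin}(\xi,t)=e^{tE(\xi)}\hat U_0(\xi),\qquad E(\xi)=-iA(\xi)-B .$$
Neglecting also the derivatives of $v$ in the equations for $v$, one is led formally to
$$u_t+\sum_jA_j^{11}\partial_ju=\sum_{i,j}A_i^{12}B_0^{-1}A_j^{21}\partial_i\partial_ju ,$$
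where $A_j^{ab}$ are the blocks of $A_j$. The precise relation between this parabolic system and $U^{\lin}$ is studied in \cite{BHN}. We need only the following known bounds, whose short proof we include.

\begin{proposition}
One has $|e^{tE}|\le\min(1,Ce^{-c\varrho t})$ and
\begin{equation}\label{lin}
|\Pi e^{tE}|+|e^{tE}\Pi|\le C\big(e^{-\lambda t}+|\xi|e^{-c\varrho t}\big).
\end{equation}
\end{proposition}

\begin{proof}
If $z'=Ez$, then $(|z|^2)'\le-2\lambda|\Pi z|^2$. By \eqref{theta} with $f=-Bz$, for small $\kappa>0$ the function $|z|^2+\kappa|\xi|(1+|\xi|^2)^{-1}\Theta(z)$ is comparable to $|z|^2$ and decays at a rate $c\varrho$. This proves the first bound, and we may take $c\le\lambda/2$. Moreover
$$e^{tE}\Pi=e^{-tB}\Pi-i\int_0^te^{sE}A(\xi)e^{-(t-s)B}\Pi\,ds,\qquad|e^{-tB}\Pi|\le e^{-\lambda t},$$
and the same formula with the factors in reverse order holds for $\Pi e^{tE}$.
\end{proof}

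Thus $\|U^{\lin}(t)\|$ decreases to $0$, and $\|U^{\lin}(t)\|\le C(1+t)^{-d/4}(\|U_0\|_1+\|U_0\|)$. Set $G=(G_0,\dots,G_d)$. Since $G_0=\Pi G_0$, Duhamel's formula for \eqref{semi} gives
\begin{equation}\label{duh}
|\hat U-\hat U^{\lin}|(\xi,t)\le C\int_0^t\big(|\xi|e^{-c\varrho(t-s)}+e^{-\lambda(t-s)}\big)|\widehat{G(U)}(\xi,s)|\,ds .
\end{equation}

\section{A priori estimates and convergence analysis}

\subsection{A priori estimates}
The conditions (D) and (S) compare a state with $0$. The first lemma allows us to compare it with any state close to $0$.

\begin{lemma}\label{shift}
Let $\delta>0$ be small, $U\in K$, $|V|\le\delta$ and $W=U-V$. Set $\tilde U=W$ if $|U|\le\sqrt\delta$, and $\tilde U=U$ otherwise. Then $\tilde U\in K$, $|\tilde U|\le2|W|$, and for every smooth $\Phi$ on $\mathcal O$ with $\Phi(0)=0$,
\begin{equation}\label{sh1}
|\Phi(U)-\Phi(V)-\Phi(\tilde U)|\le C_\Phi\sqrt\delta\,|W| .
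\end{equation}
Moreover, for every $\theta>0$ there is $C_\theta$, independent of $\delta$, such that
\begin{equation}\label{sh2}
\dist(\F(U)-\F(V),\Sigma)\le C_\theta|\omega(\tilde U)|+(2\theta+C\sqrt\delta)|W| .
\end{equation}
\end{lemma}

\begin{proof}
If $|U|\le\sqrt\delta$, then $W\in K$, and both $\Phi(U)-\Phi(V)$ and $\Phi(W)$ differ from $\Phi'(0)W$ by at most $C_\Phi\sqrt\delta|W|$. Otherwise $|W|\ge|U|/2\ge\sqrt\delta/2$, while $|\Phi(V)|\le C_\Phi\delta$. This proves the first assertions.

To get \eqref{sh2} it is now enough to show that
$$\dist(\F(U),\Sigma)\le C_\theta|\omega(U)|+\theta|U|\qquad\text{on }K .$$
For $|U|\le r$, with $r$ small, this follows from $|v-e(u)|\le C|\omega(U)|$. If it failed for $|U|\ge r$, there would be $U_n\in K$ with $\omega(U_n)\to0$ and $\dist(\F(U_n),\Sigma)\ge\theta r$. A limit point of $U_n$ is an equilibrium in $K$, which is a contradiction.
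\end{proof}

The second lemma is the form of (S) which applies to a balance law on a time interval.

\begin{lemma}\label{cc}
Let $Z$ and $f=\Div Z$ belong to $L^2(\R^d\times(s,t))$, with $Z_0$ weakly continuous from $[s,t]$ to $L^2$. Let $L\ge1$ and let the multiplier $m$ satisfy $m(-\xi)=\overline{m(\xi)}$ and $|m(\xi)|\le2\min(1,L|\xi|)$. Then
\begin{multline*}
\int_s^t\|m(D)Z\|^2dr\le C\int_s^t\big(\|\dist(m(D)Z,\Sigma)\|^2+L^2\|f\|^2\big)dr\\
+CL\big(\|Z_0(s)\|^2+\|Z_0(t)\|^2\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $X$ be $m(D)Z$ extended by zero to $\R^{d+1}$, and define $X^\flat$ by $\hat X^\flat=|\zeta|^{-2}\hat X\zeta\otimes\zeta$. The field $X-X^\flat$ is real and divergence free. By (S),
$$\int|X|^2\le C\int\dist(X,\Sigma)^2+C\int|X^\flat|^2 .$$
Since $0\in\Sigma$, the first integral on the right extends only over $\R^d\times(s,t)$. Furthermore
$$\Div X=m(D)\big(\mathbf 1_{(s,t)}f+\delta_s\otimes Z_0(s)-\delta_t\otimes Z_0(t)\big),$$
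where $\delta_s,\delta_t$ are Dirac masses in time, and $|\hat X^\flat|=|\zeta|^{-1}|\widehat{\Div X}|$. We conclude by the bounds
$$\frac{|m(\xi)|}{|\zeta|}\le2L,\qquad\int_\R\frac{|m(\xi)|^2}{\tau^2+|\xi|^2}\,d\tau=\frac{\pi|m(\xi)|^2}{|\xi|}\le4\pi L .$$
\end{proof}

We can now prove \eqref{key0}. Set
$$\D(t)=\int\varrho(\xi)|\hat U(\xi,t)|^2d\xi=\|\nabla JU(t)\|^2+\|U(t)-JU(t)\|^2 .$$

\begin{theorem}\label{tkey}
For every $d\ge1$ and $s\in\T$,
$$\int_s^\infty\D(t)\,dt\le C(1+\|U_0\|)^{4/d}\|U(s)\|^2 .$$
\end{theorem}

\begin{proof}
For $j=1,\dots,d$ let $g_j$ be the translated Gaussian probability density whose convolution operator has symbol $\exp(-L^2|\xi|^2+iL\xi_j)$. Let $m_j$ be $1$ minus this symbol. It satisfies the hypotheses of Lemma \ref{cc}. As a function of $\chi=L\xi$, the sum $\sum_j|m_j|^2$ is continuous, positive for $\chi\ne0$, equivalent to $|\chi|^2$ at $0$, and tends to $d$ at infinity. So, with $\D_L=\int\varrho(L\xi)|\hat U|^2d\xi$,
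\begin{equation}\label{equiv}
c\D_L\le\sum_j\|m_j(D)U\|^2\le C\D_L .
\end{equation}

Fix $j$ and set $V=g_j*U$, $W=U-V=m_j(D)U$, and
$$\sigma(x)=\int g_j(x-y)|U(y)-V(x)|^2dy=g_j*|U|^2-|V|^2 .$$
By \eqref{energy}, $|V|^2+\sigma\le CL^{-d}\|U_0\|^2$. Given $\delta>0$, we make this at most $\delta^2$ by choosing $L=C_\delta(1+\|U_0\|)^{2/d}\ge1$. Since
$$\int\sigma\,dx=\int(1-e^{-2L^2|\xi|^2})|\hat U|^2d\xi\le2\D_L,$$
we have $\|\sigma\|^2\le2\delta^2\D_L$.

Taylor's formula at $V(x)$ gives $|g_j*\Phi(U)-\Phi(V)|\le C\sigma$ for $\Phi=\F$ and $\Phi=\omega$. With Lemma \ref{shift} we obtain
\begin{align*}
\dist(m_j(D)\F(U),\Sigma)&\le C_\theta|\omega(\tilde U)|+(2\theta+C\sqrt\delta)|W|+C\sigma,\\
|\omega(\tilde U)|&\le|\omega(U)|+|g_j*\omega(U)|+C\sigma+C\sqrt\delta|W| .
\end{align*}
Consequently, for a.e.\ time and with a new constant $C_\theta$,
$$\|\dist(m_j(D)\F(U),\Sigma)\|^2\le C_\theta\|\omega(U)\|^2+(C\theta^2+C_\theta\delta)\D_L .$$
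We apply Lemma \ref{cc} to $Z=\F(U)$ and $f=Q(U)$, and sum over $j$. The first column of $Z$ is $U$, and $|f|\le C|\omega(U)|$. So \eqref{equiv} and \eqref{energy} yield
$$\int_s^t\D_L\,dr\le(C\theta^2+C_\theta\delta)\int_s^t\D_L\,dr+C_\theta L^2\|U(s)\|^2 .$$
We fix $\theta$ and then $\delta$ so that the first coefficient on the right is at most $1/2$. Since $\D\le\D_L$, the theorem follows as $t\to\infty$.
\end{proof}

\subsection{Strong convergence analysis}
We construct a smooth function which follows $U$. It solves the original system with a feedback term acting on the low frequencies:
\begin{equation}\label{nud}
V_t+\sum_j\partial_jF_j(V)=Q(V)+J(U-V).
\end{equation}
This device is borrowed from data assimilation \cite{AOT}. The next lemma combines Lemma \ref{cc} with the relative entropy method of Dafermos and DiPerna, for which see \cite{Daf}, Chapter V.

\begin{lemma}\label{stab}
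There are $\delta_0,\gamma,C>0$ with the following property. Let $T_0\in\T$, let $V$ solve \eqref{nud} on $[T_0,T_1)$ with the regularity of Theorem \ref{kato}, and set $W=U-V$. If $\|V\|_{W^{1,\infty}}\le\delta_0$ on $[T_0,T_1)$ and $\|W(T_0)\|\le\delta_0$, then
$$\|W(t)\|\le Ce^{-\gamma(t-T_0)}\|W(T_0)\|,\qquad T_0\le t<T_1 .$$
\end{lemma}

\begin{proof}
Write $\delta=\delta_0$ and let $\tilde U$ be as in Lemma \ref{shift}. Put
$$\phi=\|W\|^2,\qquad\mathcal G=\|\omega(\tilde U)\|^2+\|JW\|^2 .$$
Let $s\in\T$ and $T_0\le s<t<T_1$.

We test the equation for $W$ with $\eta'(V)$, and we use \eqref{ent}, the entropy balance for $V$ and the symmetry of $\eta''F_j'$. This gives
\begin{multline*}
\Big[\int\eta(U|V)\,dx\Big]_s^t\le\int_s^t\!\!\int\Big\{-\sum_j\partial_j\eta'(V)\cdot F_j(U|V)+\eta'(U|V)\cdot Q(V)\\
+(\omega(U)-\omega(V))\cdot(q(U)-q(V))-\eta''(V)JW\cdot W\Big\}dx\,dr ,
\end{multline*}
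where $\eta'(U|V)=\eta'(U)-\eta'(V)-\eta''(V)W$. The first two terms in braces are at most $C\delta|W|^2$. By \eqref{sh1} and (D), the third is at most $-\lambda|\omega(\tilde U)|^2+C\sqrt\delta|W|^2$. Since $\eta''(0)=I$, the space integral of the last one is at most $-\|JW\|^2+C\delta\phi$. Hence
\begin{equation}\label{rel}
\phi(t)+\int_s^t\mathcal G\,dr\le C\phi(s)+C\sqrt\delta\int_s^t\phi\,dr .
\end{equation}

Next let $Z=\F(U)-\F(V)$ and $f=\Div Z=Q(U)-Q(V)-JW$. By \eqref{sh1} and (D), $\|f\|^2\le C\mathcal G+C\delta\phi$. We decompose
$$Z=\F'(0)W+(\F'(V)-\F'(0))W+\F(U|V).$$
The last term has $L^1$ norm at most $C\phi$, so $\|JZ\|^2\le C(\mathcal G+\delta^2\phi+\phi^2)$. We apply Lemma \ref{cc} with $m(D)=1-J$ and $L=1$. We also use \eqref{sh2} and the inequalities
$$\phi\le\|Z-JZ\|^2+\|JZ\|^2,\qquad\dist(Z-JZ,\Sigma)\le\dist(Z,\Sigma)+|JZ| .$$
The result is
$$\int_s^t\phi\,dr\le\int_s^t\big(C_\theta\mathcal G+C(\theta^2+\delta)\phi+C\phi^2\big)dr+C(\phi(s)+\phi(t)).$$
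We fix $\theta$ small, insert \eqref{rel}, and take $\delta$ small. With a constant $C_0\ge1$ independent of $\delta$, we arrive at
\begin{equation}\label{phi}
\phi(t)+\int_s^t\phi\,dr\le C_0\phi(s)+C_0\int_s^t\phi^2dr .
\end{equation}

Assume also $2C_0^2\delta^2<1$. The continuous function
$$b(t)=C_0\phi(T_0)+\int_{T_0}^t(C_0\phi^2-\phi)\,dr$$
dominates $\phi$, starts below $1/(2C_0)$, and is nonincreasing as long as it stays below this value. Thus $\phi\le1/(2C_0)$ on $[T_0,T_1)$, and \eqref{phi} becomes
$$\phi(t)+\frac12\int_s^t\phi\,dr\le C_0\phi(s).$$
It follows that $(t-s)\phi(t)\le C_0\int_s^t\phi\,dr\le2C_0^2\phi(s)$. Hence $\phi(t)\le\phi(s)/2$ when $t-s\ge4C_0^2$. We conclude by iterating along times of $\T$ whose gaps lie between $4C_0^2$ and $4C_0^2+1$.
\end{proof}

We fix an integer $l>d/2+2$ and write $n_j=\sum_{i=j}^l\|\nabla^iV\|^2$. Splitting the Fourier integral at $|\xi|=r$ and $|\xi|=1$, and using the Cauchy--Schwarz inequality, one finds
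\begin{equation}\label{interp}
\|V\|_{W^{1,\infty}}^2\le C\big(r\|V\|^2+r^{-1}n_1\big),\qquad0<r\le1 .
\end{equation}
The next lemma is the energy estimate of the smooth theory \cite{SK}, \cite{Yong}, with a forcing term.

\begin{lemma}\label{smooth}
There is $\delta_1>0$ with the following property. Let $V$ have the regularity of Theorem \ref{kato} and solve $V_t+\sum_j\partial_jF_j(V)=Q(V)+g$, with $\|V\|_{W^{1,\infty}}\le\delta_1$ and $\|g\|_\infty\le\delta_1$. Then for $1\le j\le l-1$ there is a functional $\mathcal N_j$ such that $cn_j\le\mathcal N_j\le Cn_j$ and
\begin{equation}\label{Nj}
\mathcal N_j'+cn_{j+1}\le C\mathcal R_j,\qquad\mathcal R_j=\|V\|_\infty^2n_j+\|g\|_{H^l}\,n_j^{1/2}+\|g\|_{H^l}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $j\le i\le l-1$. We differentiate the equation $i$ times in the form \eqref{semi} and integrate by parts in the terms containing $G_1,\dots,G_d$. Since $G_0=\Pi G_0$, Proposition \ref{moser} gives
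$$\frac d{dt}\|\nabla^iV\|^2+\lambda\|\nabla^i\Pi V\|^2\le C\|V\|_\infty\|\nabla^iV\|\|\nabla^{i+1}V\|+C\mathcal R_j .$$
At order $i+1$ we use the quasilinear form and the symmetrizer $\eta''(V)$. Both $|V_t|$ and $|\eta''(V)-I|$ are at most $C\delta_1$, so Proposition \ref{moser} gives
$$\frac d{dt}\sum_{|\alpha|=i+1}\int\eta''(V)\partial^\alpha V\cdot\partial^\alpha V\,dx+c\|\nabla^{i+1}\Pi V\|^2\le C\delta_1\|\nabla^{i+1}V\|^2+C\mathcal R_j .$$
Finally we multiply \eqref{theta} by $|\xi|^{2i}$ and integrate, with $z=\hat V$ and $f$ the Fourier transform of $-BV+G_0(V)-\sum_a\partial_aG_a(V)+g$. We get
$$\frac d{dt}\int|\xi|^{2i+1}\Theta(\hat V)\,d\xi+c\|\nabla^{i+1}V\|^2\le C\big(\|\nabla^i\Pi V\|^2+\|\nabla^{i+1}\Pi V\|^2+\mathcal R_j\big).$$
The integral on the left is bounded in absolute value by $C\|\nabla^iV\|\|\nabla^{i+1}V\|$. We add the first two inequalities and a small multiple of the third. Then we take $\delta_1$ small, apply Young's inequality, and sum over $i$.
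\end{proof}

\begin{theorem}\label{treg}
Let $d\ge1$ and assume (A.1), (A.2), (D), (S). There is $\gamma>0$, depending only on the system and on $K$, with the following property. For every entropy solution $U$ with values in $K$ and every integer $l>d/2+2$, there are a time $T_0$ and a solution $V\in\bigcap_mC^1([T_0,\infty);H^m)$ of \eqref{nud} such that, as $t\to\infty$,
\begin{itemize}
\item[\bf(i)] $\|U(t)-V(t)\|_p=O(e^{-2\gamma t/p})$ for $2\le p<\infty$,
\item[\bf(ii)] $\|V(t)\|_\infty+\|\nabla V(t)\|_{H^{l-1}}\to0$.
\end{itemize}
In particular $\|U(t)\|_p\to0$ for $2<p<\infty$.
\end{theorem}

\begin{proof}
By \eqref{sys} and \eqref{energy}, $JU$ is bounded and Lipschitz in time with values in every $H^m$. The function $\|\nabla JU\|^2\le\D$ is integrable by Theorem \ref{tkey}, so it tends to $0$. Given $\varepsilon\in(0,1)$, we can therefore choose $T_0\in\T$ with
$$\D(T_0)\le\varepsilon^2,\qquad\|\nabla JU(t)\|\le\varepsilon\quad\text{for }t\ge T_0 .$$
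Let $V$ solve \eqref{nud} with $V(T_0)=JU(T_0)$, and let $W=U-V$. Then $\|W(T_0)\|\le\varepsilon$ and $n_1(T_0)\le C\varepsilon^2$.

Let $\delta\le\min(\delta_0,\delta_1)$ be small, and let $\varepsilon$ be small depending on $\delta$ and $\|U_0\|$. By \eqref{interp} with $r=\varepsilon$, we have $\|V(T_0)\|_{W^{1,\infty}}\le\delta/2$. Let $[T_0,T_1)$ be the maximal interval on which $V$ exists and $\|V\|_{W^{1,\infty}}<\delta$. On it Lemma \ref{stab} gives
\begin{equation}\label{Wexp}
\|W(t)\|\le C\varepsilon e^{-\gamma(t-T_0)} .
\end{equation}
So Lemma \ref{smooth} applies with $g=JW$. We have
$$n_1\le2n_2+\|\nabla JV\|^2,\qquad\|\nabla JV\|\le\|\nabla JU\|+\|W\| .$$
Hence \eqref{Nj} with $j=1$ yields, for small $\delta$,
\begin{equation}\label{N1}
\mathcal N_1'+c\mathcal N_1\le C\big(\|\nabla JU\|^2+\|W\|^2\big).
\end{equation}
Thus $n_1\le C\varepsilon^2$. Moreover $\|V\|\le\|U\|+\|W\|\le C(1+\|U_0\|)$. By \eqref{interp} with $r=\varepsilon$,
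$$\|V\|_{W^{1,\infty}}^2\le C\varepsilon(1+\|U_0\|)^2\le\delta^2/4 .$$
Theorem \ref{kato} now shows that $T_1=\infty$.

Since $W$ is bounded, \eqref{Wexp} implies (i). The right hand side of \eqref{N1} tends to $0$, hence so does $n_1$, and (ii) follows from \eqref{interp}. The last assertion follows by interpolation, because $V$ is bounded in $L^2$.
\end{proof}

\subsection{Decay rates}
Theorem \ref{tkey} plays for \eqref{sys} the role that the viscous dissipation plays for the Navier--Stokes equations. We can therefore use the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wie}.

\begin{theorem}\label{tdec}
Let $d\ge2$ and assume (A.1), (A.2), (D), (S). For every entropy solution with values in $K$,
\begin{itemize}
\item[\bf(i)] $\|U(t)\|\to0$ as $t\to\infty$,
\item[\bf(ii)] if $\|U^{\lin}(t)\|^2=O(t^{-\beta})$ with $0<\beta\le\frac d2+1$, then $\|U(t)\|^2=O(t^{-\beta})$.
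\end{itemize}
\end{theorem}

\begin{proof}
Set $y(t)=\sup_{r\ge t}\|U(r)\|^2$ and $Y(t)=\int_0^ty$. Then $|\widehat{G(U)}(\xi,s)|\le Cy(s)$. Since $y$ is nonincreasing, Chebyshev's integral inequality gives $\int_0^te^{-\lambda(t-s)}y(s)ds\le Y(t)/(\lambda t)$. So \eqref{duh} implies
\begin{equation}\label{low}
|\hat U-\hat U^{\lin}|(\xi,t)\le C(|\xi|+t^{-1})Y(t).
\end{equation}
Let $M>0$ and $t\ge\max(M,1/M)$. For a.e.\ $s\in(t/2,t)$ we have, by \eqref{energy},
$$y(t)\le C\|U(s)\|^2\le\frac{Ct}M\D(s)+C\int_{|\xi|^2\le M/t}|\hat U(\xi,s)|^2d\xi .$$
We use \eqref{low} and average in $s$:
\begin{equation}\label{split}
y(t)\le\frac CM\int_{t/2}^t\D\,ds+C\|U^{\lin}(t/2)\|^2+C\Big(\frac Mt\Big)^{\frac d2+1}Y(t)^2 .
\end{equation}
The first two terms tend to $0$. Since $Y(t)\le y(0)t$ and $d\ge2$, we get $\limsup y\le CM^{d/2+1}y(0)^2$. Letting $M\downarrow0$ proves (i).

By Theorem \ref{tkey}, $\int_{t/2}^\infty\D\le C(1+\|U_0\|)^{4/d}y(t/2)$. We now fix $M\ge1$ large, and \eqref{split} becomes
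\begin{equation}\label{rec}
y(t)\le2^{-\frac d2-2}y(t/2)+C_1\|U^{\lin}(t/2)\|^2+C_1t^{-\frac d2-1}Y(t)^2,\qquad t\ge M .
\end{equation}
This holds for all $d\ge1$, and $M,C_1$ depend on the solution only through an upper bound for $\|U_0\|$. By (i) we have $Y(t)/t\to0$, hence
\begin{equation}\label{small}
C_1t^{-d/2}Y(t)\le\tfrac1{32}\qquad\text{for large }t .
\end{equation}
The rest of the proof uses only \eqref{rec} and \eqref{small}, and is valid for all $d\ge1$.

Let $h(T)=\sup_{t\le T}t^\beta y(t)$, and multiply \eqref{rec} by $t^\beta$, for large $t\le T$. The first term on the right is then at most $h(T)/2$ and the second is bounded. If $\beta\le7/8$, then $Y(t)\le8h(T)t^{1-\beta}$, and by \eqref{small} the third term is at most $h(T)/4$. So $h$ is bounded.

If $\beta>7/8$, the case just treated gives $Y(t)=O(t^{1/8})$. The last term in \eqref{rec} is then $O(t^{-d/2-3/4})$, and the same argument proves (ii) for $\beta\le d/2+3/4$. If $\beta$ is larger still, it follows that $Y$ is bounded, because $d/2+3/4>1$. The last term is then $O(t^{-d/2-1})$, and we conclude in the same way.
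\end{proof}

\begin{theorem}\label{tsharp}
Let $d\ge2$ and assume (A.1), (A.2), (D), (S). Let $U$ be an entropy solution with values in $K$ and $U_0=(u_0,v_0)\in L^1(\R^d)$. Then
\begin{itemize}
\item[\bf(i)] for $2\le p<\infty$,
$$\|U(t)\|_p=O\big(t^{-\frac d2(1-\frac1p)}\big),\qquad\|Q(U(t))\|_p=O\big(t^{-\frac d2(1-\frac1p)-\frac12}\big),$$
\item[\bf(ii)] if $\int u_0\,dx\ne0$, then $\liminf_{t\to\infty}t^{d/4}\|U(t)\|>0$,
\item[\bf(iii)] $\|U(t)-U^{\lin}(t)\|$ is $O(t^{-\frac d4-\frac12})$ for $d\ge3$, and $O(t^{-1}\log t)$ for $d=2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{tdec}, $y(t)=O(t^{-d/2})$. The proofs of (i) and (ii) use $d\ge2$ only through this bound. Let $V$ and $W$ be as in the proof of Theorem \ref{treg}.

(i) We integrate \eqref{N1} from $t/2$ and use Theorem \ref{tkey} and \eqref{Wexp}:
$$\int_t^{2t}n_1\,ds\le C\int_{t/2}^\infty\D\,ds+O(e^{-ct})=O(t^{-d/2}).$$
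By \eqref{interp} with $r=t^{-1/2}$, it follows that $\int_t^{2t}\|V\|_\infty^2ds=O(t^{(1-d)/2})$, which is bounded.

Suppose that $\int_t^{2t}n_j\,ds=O(t^{1-j-d/2})$ for some $j\le l-1$, as we know for $j=1$. Then there is $t'\in[t/2,t]$ with $n_j(t')=O(t^{-j-d/2})$. We apply Gronwall's lemma to \eqref{Nj} on $[t',2t]$. The terms containing $g=JW$ are exponentially small, and we get
$$n_j(t)+\int_t^{2t}n_{j+1}\,ds=O(t^{-j-d/2}).$$
By induction, $\|\nabla^jV\|=O(t^{-d/4-j/2})$ for $0\le j\le l-1$. Since $l-1>d/2+1$, the Gagliardo--Nirenberg inequality gives
$$\|V\|_p+t^{1/2}\|\nabla V\|_p=O\big(t^{-\frac d2(1-\frac1p)}\big).$$
With Theorem \ref{treg}(i), this proves the first estimate.

The function $z=\omega(V)$ satisfies $|z_t-\eta_{vv}(V)q(V)|\le C(|\nabla V|+|JW|)$. For large $t$ the matrix $\eta_{vv}(V)$ is uniformly close to the identity, so (D) gives
$$\partial_t|z|\le-\tfrac\lambda2|z|+C(|\nabla V|+|JW|).$$
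Therefore $\|z\|_p=O(t^{-\frac d2(1-\frac1p)-\frac12})$. The second estimate follows from $|Q(U)|\le C(|z|+|W|)$.

(ii) The block $A^{11}(\xi)$ is symmetric. The equation for the first component of $\hat U^{\lin}$ and \eqref{lin} thus give
$$|\hat U^{\lin}(\xi,t)|\ge|\hat u_0(\xi)|-C|\xi|\int_0^t|\Pi\hat U^{\lin}|\,ds\ge|\hat u_0(\xi)|-C(|\xi|+|\xi|^2t)\|U_0\|_1 .$$
We combine this with \eqref{low} and $Y(t)=O(t^{1/2})$. For small $\kappa>0$ and large $t$, we find $|\hat U(\xi,t)|\ge|\hat u_0(0)|/2$ on the ball $|\xi|\le\kappa t^{-1/2}$. This proves (ii).

(iii) The frequencies $|\xi|>1$ contribute at most $\|\nabla V\|+\|W\|+Ce^{-ct}\|U_0\|$, which is $O(t^{-d/4-1/2})$. For $|\xi|\le1$ we use \eqref{duh}. On $s\le t/2$ we estimate $G(U)$ in $L^1$ and obtain $O(t^{-d/4-1/2}Y(t))$. On $s\ge t/2$ the kernel is at most $C(1+t-s)^{-1/2}$, and $\|G(U)\|\le C\|U\|_4^2=O(t^{-3d/4})$ by (i). This part is $O(t^{1/2-3d/4})$, hence $O(t^{-d/4-1/2})$ for $d\ge2$. Finally, $Y$ is bounded for $d\ge3$ and is $O(\log t)$ for $d=2$.
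\end{proof}

\begin{remark}
Suppose only that (A.1), (A.2) and (SK) hold, and that (D) holds near $\bar U$. By Proposition \ref{local} there is $r>0$, depending only on the system, such that Theorems \ref{treg}, \ref{tdec} and \ref{tsharp} apply to all entropy solutions with $|U-\bar U|\le r$. There is no restriction on the size of the data in $L^1$ or $L^2$.
\end{remark}

\section{The one dimensional case}

Theorems \ref{tkey} and \ref{treg} hold for $d=1$ and data of any size. For the rates, the quadratic terms in \eqref{semi} are now of the same order as the diffusion, and we impose a smallness condition.

\begin{theorem}\label{t1d}
Let $d=1$ and assume (A.1), (A.2), (D), (S). There is $\varepsilon>0$ with the following property. If an entropy solution with values in $K$ satisfies
\begin{equation}\label{sm1}
\|U^{\lin}(t)\|\le\varepsilon(1+t)^{-1/4}\qquad\text{for all }t\ge0,
\end{equation}
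then $\|U(t)\|=O(t^{-1/4})$ and the conclusion (ii) of Theorem \ref{tdec} holds. If moreover $U_0\in L^1$, the conclusions (i) and (ii) of Theorem \ref{tsharp} hold.
\end{theorem}

\begin{proof}
We have $\|U_0\|\le\varepsilon\le1$. So the constants in \eqref{rec} do not depend on the solution, and $y(0)\le C\varepsilon^2$. The function $h(T)=\sup_{t\le T}t^{1/2}y(t)$ is continuous, since $y$ is bounded and nonincreasing, and $h(0)=0$. For $t\le T$ we have $Y(t)\le2h(T)t^{1/2}$, so \eqref{rec} gives
$$h\le C\varepsilon^2+\tfrac12h+4C_1h^2 .$$
For small $\varepsilon$, continuity implies $h\le4C\varepsilon^2$ for all $T$. Then $y(t)=O(t^{-1/2})$, and \eqref{small} holds if $\varepsilon$ is small enough. As noted in the proofs of Theorems \ref{tdec} and \ref{tsharp}, nothing more is needed.
\end{proof}

\begin{remark}
Since $\|U_0\|^2\le C\|U_0\|_1$, condition \eqref{sm1} holds when $\|U_0\|_1$ is small, whether or not the mass vanishes. By \eqref{lin} it also holds when $u_0=\partial_xp_0$, with $p_0$ small in $H^1$ and $v_0$ small in $L^2$. This is the zero mass situation considered in \cite{RS}. In that case $\beta=1$ and $\|U(t)\|=O(t^{-1/2})$.
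\end{remark}

\section{Application to given hyperbolic systems}

We now consider large sets $K$. We work in the original variables, so that $\Sigma$ consists of the matrices $\F(U)-\F(\bar U)$ with $U\in K$ an equilibrium.

\subsection{Systems with one conserved quantity}
Let $k=1$ and $v\in\R^d$. Suppose that the equilibria are the states $(u,0)$, and that
\begin{equation}\label{onec}
F_j(u,0)=(0,p(u)e_j),\qquad p'>0,
\end{equation}
where $e_1,\dots,e_d$ is the canonical basis. This is the structure of the $M_1$ model of radiative transfer in a scattering medium, and of isentropic gas dynamics with friction away from vacuum.

\begin{proposition}
If \eqref{onec} holds, then (S) holds for every compact set $K\subset\mathcal O$.
\end{proposition}

\begin{proof}
The set $\Sigma$ lies in $T=\{\diag(a,bI_d):a,b\in\R\}$, with $a=u-\bar u$ and $b=p(u)-p(\bar u)$. A matrix of $T\cap\Lambda$ satisfies $a\tau=0$ and $b\xi=0$ for some $\zeta\ne0$, so $ab=0$. On $\Sigma$ we have $ab\ge c(a^2+b^2)$. Proposition \ref{quad} applies with $\QQ=ab$.
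\end{proof}

\subsection{Moment closures}
Let $\mu$ be a compactly supported probability measure on the velocities $w\in\R^d$, which gives no mass to any affine hyperplane. Let $\mathcal P_n\subset L^2(\mu)$ be the space of polynomials of degree at most $n$, where $n\ge3$. Let $\mathcal I\subset\mathcal P_2$ be a space of collision invariants, for instance the span of $1,w_1,\dots,w_d,|w|^2$. We denote by $P_n$ and $P$ the orthogonal projections on $\mathcal P_n$ and $\mathcal I$, and by $|\cdot|_\mu$ the norm of $L^2(\mu)$.

The entropy closure \cite{Lev} of the BGK equation is
\begin{equation}\label{mom}
U_t+\sum_j\partial_jP_n(w_je^\pi)=P_ne^{\pi_*}-U,\qquad U=P_ne^\pi,\quad\pi\in\mathcal P_n .
\end{equation}
Here $\pi_*\in\mathcal I$ is determined by $Pe^{\pi_*}=Pe^\pi$. It is the minimizer of the coercive function $p\mapsto\int(e^p-pe^\pi)d\mu$ on $\mathcal I$, and it depends smoothly on $\pi$.

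The map $\pi\mapsto U$ is the gradient of $\int e^\pi d\mu$, which is finite on $\mathcal P_n$ and has positive definite Hessian. Hence it is a diffeomorphism onto an open convex set $\mathcal O$ (\cite{Roc}, Theorem 26.5). The entropy is $\eta=\int(\pi-1)e^\pi d\mu$, with $\eta'=\pi$ and $\psi_j=\int w_j(\pi-1)e^\pi d\mu$. So (A.1) and (A.2) hold, with $u=PU$ and $\bar U=P_ne^{\bar p}$ for any fixed $\bar p\in\mathcal I$.

\begin{theorem}
For every $R>|\bar p|_\mu$ there is $n_0$ with the following property. Let $n\ge n_0$, and let $K\subset\mathcal O$ be a compact neighbourhood of $\bar U$ whose equilibria $P_ne^p$, $p\in\mathcal I$, satisfy $|p|_\mu\le R$. Then (D) and (S) hold. Hence the results of Sections 4 and 5 apply to the entropy solutions of \eqref{mom} with values in $K$.
\end{theorem}

\begin{proof}
We have $\omega=(1-P)(\pi-\pi_*)$, and on $K$
$$c|\pi-\pi_*|_\mu^2\le\int(\pi-\pi_*)(e^\pi-e^{\pi_*})d\mu=-\omega\cdot q,\qquad|q|\le C|\pi-\pi_*|_\mu .$$
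So $|\omega|\le|\pi-\pi_*|_\mu\le C|\omega|$, and (D) follows.

Let $g=e^p-e^{\bar p}$ with $p\in\mathcal I$ and $|p|_\mu\le R$. With constants independent of $n$,
$$|g|_\mu\le C|p-\bar p|_\mu,\qquad\int(p-\bar p)Pg\,d\mu=\int(p-\bar p)g\,d\mu\ge c|p-\bar p|_\mu^2 .$$
Hence $|Pg|_\mu^2\ge2\kappa|g|_\mu^2$, where $\kappa>0$ does not depend on $n$.

Set $\Psi(h)=(P_nh,P_n(w_1h),\dots,P_n(w_dh))$. Then $\Psi(h)=\Psi(P_{n+1}h)$, and $\Psi$ is injective on $\mathcal P_{n+1}$. On $T=\Psi(\mathcal P_{n+1})$ we define
$$\QQ(\Psi(h))=|Ph|_\mu^2-\kappa|h|_\mu^2,\qquad h\in\mathcal P_{n+1}.$$
The points of $\Sigma$ correspond to $h=P_{n+1}g$, and there $\QQ\ge\kappa|h|_\mu^2\ge c|\Psi(h)|^2$.

It remains to show that $\QQ\le0$ on $T\cap\Lambda$ for large $n$. The argument is a finite dimensional form of velocity averaging \cite{GLPS}. If the claim fails along a sequence $n\to\infty$, there are $h_n$ and unit vectors $(\tau_n,\xi_n)$ such that
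$$|h_n|_\mu=1,\qquad|Ph_n|_\mu^2>\kappa,\qquad P_n\big((\tau_n+\xi_n\cdot w)h_n\big)=0 .$$
Along a subsequence, $h_n\rightharpoonup h$ and $(\tau_n,\xi_n)\to(\tau,\xi)\ne0$. Since $P$ has finite rank, $h\ne0$. The function $(\tau+\xi\cdot w)h$ is orthogonal to all polynomials, so it vanishes. This contradicts the hypothesis on $\mu$. Proposition \ref{quad} now gives (S).
\end{proof}

\subsection{Systems without decay}
Finally we show that (S) cannot be replaced by (SK) at every equilibrium, even if all discontinuities between equilibria are excluded.

\begin{theorem}
For every $d\ge1$ there is a system on $\mathcal O=\R^N$ which satisfies (A.1), (A.2) and (D), satisfies (SK) at every equilibrium, and has a nonzero, bounded, stationary entropy solution with compact support. For $d=2$ it can be chosen so that, in addition, no two distinct equilibria satisfy the Rankine--Hugoniot conditions.
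\end{theorem}

\begin{proof}
Given smooth maps $S_j:\R^k\to\R^{N-k}$, consider
\begin{equation}\label{cex}
u_t+\sum_j\partial_j\big(S_j'(u)^Tv\big)=0,\qquad v_t+\sum_j\partial_jS_j(u)=-v .
\end{equation}
It has the entropy $\eta=|U|^2/2$ with fluxes $\psi_j=v\cdot S_j'(u)u$, and (D) holds with $\omega=v$. Condition (SK) holds at $(u,0)$ if $\sum\xi_jS_j'(u)$ is injective for $\xi\ne0$, which is the analogue of condition (B.2) of \cite{DM}. Every bounded $u(x)$ with compact support and $\sum\partial_jS_j(u)=0$ gives a stationary solution $(u,0)$, which satisfies the local entropy balance with equality.

For the first assertion take $k=1$ and $S_j(u)=(\cos u\;e_j,\sin u\;e_j)\in\R^{2d}$. Let $u$ be $2\pi$ times the characteristic function of a ball. Then $S_j(u)$ is constant.

For the second assertion we use a theorem of M\"uller and \v Sver\'ak \cite{MS98}, \cite{MS}. There is a smooth, strongly quasiconvex function $f$ on the $2\times2$ matrices such that $\operatorname{div}f'(\nabla\varphi)=0$ has a nonzero Lipschitz weak solution $\varphi:\R^2\to\R^2$ with compact support. Strong quasiconvexity implies
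\begin{equation}\label{LH}
f''(u)(a\otimes\xi,a\otimes\xi)\ge c|a|^2|\xi|^2 .
\end{equation}
Let $u$ range over the $2\times2$ matrices and set
$$S_1(u)=(ue_2,f'(u)e_1),\qquad S_2(u)=(-ue_1,f'(u)e_2).$$
Then $u=\nabla\varphi$ satisfies $\partial_1S_1(u)+\partial_2S_2(u)=0$.

The Rankine--Hugoniot conditions for two equilibria read $\tau(u-u')=0$ and $\sum\xi_j(S_j(u)-S_j(u'))=0$, with $(\tau,\xi)\ne0$. If $\xi=0$, then $u=u'$. If $\xi\ne0$, then $u-u'=a\otimes\xi$ and $(f'(u)-f'(u'))\xi=0$, so $a=0$ by \eqref{LH}. The same computation for the linearized maps shows that $\sum\xi_jS_j'(u)$ is injective.
\end{proof}

\begin{remark}
Replacing $u(x)$ by $u(x/\varepsilon)$ makes these solutions arbitrarily small in $L^1\cap L^2$, without changing their range. Thus smallness of the data in these norms cannot replace the condition on $K$.
\end{remark}

\end{document}
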